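# Undecidability of Membership in Multitier Classes of Regular Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multitier language is specified by conditions on the projections of a word to several subalphabets, called tiers. We settle the membership problem for the multitier versions of the local classes and of all positive integer levels of the dot-depth hierarchy.

- It is undecidable whether a regular language is multitier locally testable. The same holds for every class between this one and multitier dot-depth one, already over six letters.
- For every $n\ge 2$, membership in multitier dot-depth $n$ is undecidable over a fixed alphabet.
- Consequently, the varieties generated by the locally testable languages, by the locally threshold testable languages, and by each dot-depth level $n\ge1$ are undecidable.
- In contrast, membership in the multitier strictly local languages is NL-complete over every fixed alphabet with at least two letters.

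## Introduction

A basic question about a class of regular languages is whether one can tell from a finite automaton that its language belongs to the class. For the classical families defined by factors and subwords the answer is positive. This includes the locally testable languages [BS73] and the languages of dot-depth one [Kna83].

Many constraints become local only after irrelevant letters have been erased. Vowel harmony, for instance, restricts vowels that are adjacent once the consonants are removed. This observation led to the tier-based classes of computational phonology [HRT11]. Different constraints usually need different tiers, and so one arrives at multitier classes [AD18, DG19, Lam26]. These also have an algebraic meaning: the multitier locally testable languages form the least variety of languages, in Eilenberg's sense for monoids, that contains the locally testable ones.

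Membership is decidable for the local classes on a single tier [LR20, Lam23]. For several tiers, to our knowledge, the problem was open even for the strictly local and the locally testable languages. The difficulty is that a factor seen on one tier can have different origins in the word, and the other tiers may or may not reveal the right one. We show that resolving this ambiguity is as hard as the domino problem.

**Definitions.** A *tier* is a subset $T$ of the alphabet $A$, and $\pi_T:A^*\to T^*$ erases the letters outside $T$. We write $\widehat w={\vdash}w{\dashv}$ for the word $w$ with endmarkers. A language is *strictly local* if it is defined by finitely many forbidden factors of $\widehat w$. The class LT of *locally testable* languages is the Boolean closure of these languages. The class LTT of *locally threshold testable* languages also permits tests of the form "$f$ occurs at least $j$ times in $\widehat w$". The *window size* of a definition is the length of its longest factor. Level $n$ of the dot-depth hierarchy is denoted by $\mathcal B_n$. We have $\mathrm{LT}\subseteq\mathrm{LTT}\subseteq\mathcal B_1$.

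For a class $\mathcal C$, the *multitier class* $\mathrm M(\mathcal C)$ consists of the Boolean combinations of languages
$$\pi_T^{-1}(K),\qquad T\subseteq A,\quad K\subseteq T^*,\quad K\in\mathcal C .$$
The class MTSL of *multitier strictly local* languages consists of the finite intersections of languages $\pi_T^{-1}(K)$ with $K$ strictly local. The input to a membership problem is a deterministic finite automaton (dfa).

**Our Contribution.** We give one algorithm and two reductions.

1. Over a fixed alphabet, every language in MTSL has a definition whose window size is polynomial in the size of its dfa. This yields a membership test in NL.
2. From a domino system we construct a regular language over six letters. It belongs to $\mathrm M(\mathrm{LT})$ if there is no tiling, and it lies outside $\mathrm M(\mathcal B_1)$ otherwise.
3. A different construction reduces the complement of the domino problem to membership in $\mathrm M(\mathcal B_n)$, for each $n\ge2$.

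| Class | Alphabet size | Membership |
|---|---|---|
| strictly local, one tier | any | decidable [LR20] |
| LT and LTT, one tier | any | decidable [Lam23] |
| MTSL | fixed, $\ge2$ | NL-complete [this paper] |
| $\mathrm M(\mathrm{LT})$, $\mathrm M(\mathrm{LTT})$, $\mathrm M(\mathcal B_1)$ | $\ge 6$ | $\Sigma^0_1$-complete [this paper] |
| $\mathrm M(\mathcal B_n)$ for $n\ge2$ | $\ge 10n+6$ | $\Sigma^0_1$-complete [this paper] |

*Table 1: Membership in tier-based classes.*

**Related Work.** The closest work is that of Lambert [Lam26], who connects propositional logic over several tiers with algebraic properties and uses these to verify or refute membership. The corresponding operator on pseudovarieties is treated by Almeida [Alm95, Chapter 7]. It has been computed for small classes such as the definite and the generalized definite languages. Learning of MTSL languages of window size two is studied in [Swa25]. Without tiers, membership is decidable up to dot-depth three [PZ24], and decidability of all levels has recently been announced [Pre26]. We do not use these results.

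Undecidable pseudovarieties were constructed by Albert, Baldinger, and Rhodes [ABR92]. Kuperberg [Kup21] proved that definability in positive first-order logic is undecidable. Our reductions share with his the principle that a language is definable exactly if certain sequences of configurations have bounded length. Our algorithm follows the scheme of Glaßer, Schmitz, and Selivanov [GSS08], who guess witnesses of non-membership letter by letter and store only states and local information. We also use their NL lower bound.

**Paper Outline.** Section 1 provides the tools for proving non-membership. Section 2 contains the algorithm for MTSL. Section 3 treats the classes from $\mathrm M(\mathrm{LT})$ to $\mathrm M(\mathcal B_1)$, and Section 4 treats the higher levels. Section 5 derives the completeness results and the consequences for varieties.

## 1. Preliminaries

### 1.1. Concatenation Hierarchies

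Let $\mathcal B_0=\{\emptyset,\{\varepsilon\},A^+,A^*\}$ and $\mathcal V_0=\{\emptyset,A^*\}$. In both hierarchies, level $n+1$ is the Boolean closure of the products $L_0a_1L_1\cdots a_mL_m$ with $a_i\in A$ and $L_i$ from level $n$. The classes $\mathcal V_n$ form the Straubing–Thérien hierarchy.

We use the following standard facts for $n\ge1$ (see the survey [PZ19]). The classes $\mathcal B_n$ and $\mathcal V_n$ are Boolean algebras of star-free languages and are closed under quotients. The class $\mathcal V_n$ is closed under inverse morphisms, $\mathcal B_n$ is closed under inverse non-erasing morphisms, and $\mathcal B_{n-1}\subseteq\mathcal V_n$. The class $\mathcal B_1$ is the Boolean closure of the languages $z_0A^*z_1\cdots A^*z_m$ with $m\ge1$ and $z_i\in A^*$. Finally, $\mathcal B_n$ consists of the languages defined by Boolean combinations of $\Sigma_n$-sentences with order, successor, minimum, maximum, and letter predicates [Tho82].

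The next statement follows from Straubing's description of $\mathcal B_n$ by the pseudovariety $\mathbf V_n*\mathbf D$, together with the inclusion $\mathbf V*\mathbf D\subseteq\mathbf{LV}$.

**Theorem 1.1** ([Str85])**.** *Let $n\ge1$, let $\mu$ be the syntactic morphism of a language in $\mathcal B_n$, and let $e$ be an idempotent of $S=\mu(A^+)$. Every language recognized by the monoid $eSe$ belongs to $\mathcal V_n$.*

### 1.2. Indistinguishable Sequences

Let $\mathcal C$ be $\mathcal B_n$ or $\mathcal V_n$ with $n\ge1$. For sequences of words indexed by $k\ge1$, we write $u_k\approx_{\mathcal C}v_k$ if every $L\in\mathcal C$ satisfies $u_k\in L\Leftrightarrow v_k\in L$ for all sufficiently large $k$. Equivalently, the syntactic morphism of every $L\in\mathcal C$ eventually identifies $u_k$ and $v_k$. This has the following consequences.

- The relation $\approx_{\mathcal C}$ is compatible with concatenation.
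- If morphisms $\varphi_k,\psi_k$ on a fixed alphabet satisfy $\varphi_k(\gamma)\approx_{\mathcal C}\psi_k(\gamma)$ for each letter $\gamma$, then $\varphi_k(x_k)\approx_{\mathcal C}\psi_k(x_k)$ for every sequence $x_k$.
- By aperiodicity, $u_k^{2k}\approx_{\mathcal C}u_k^{2k+1}$.

Moreover, every fixed morphism preserves $\approx_{\mathcal V_n}$, and every fixed non-erasing morphism preserves $\approx_{\mathcal B_n}$.

To prove $L\notin\mathrm M(\mathcal C)$ it suffices to find $u_k\in L$ and $v_k\notin L$ with $\pi_T(u_k)\approx_{\mathcal C}\pi_T(v_k)$ for all tiers $T$. When $k$ is understood, a word is *short* if its length is at most $k$.

**Lemma 1.2.** *Suppose that $u_k$ and $v_k$ have a common prefix and a common suffix of length $k$. Suppose also that each of the two words has $k$ disjoint factors, each containing all short factors of the other word. Then $u_k\approx_{\mathcal B_1}v_k$.*

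*Proof.* Let $u_k\in z_0A^*z_1\cdots A^*z_m$, where $m\ge 1$ and $k\ge m+\sum|z_i|$. Then $v_k$ begins with $z_0$ and ends with $z_m$. These two occurrences meet at most $|z_0|+|z_m|$ of the $k$ disjoint factors. At least $m$ factors remain between them, and there we find $z_1,\dots,z_{m-1}$ in order. The converse is symmetric. ∎

**Lemma 1.3.** *Let $n\ge1$ and let $(\mathcal C,\mathcal C')$ be $(\mathcal V_n,\mathcal V_{n+1})$ or $(\mathcal B_n,\mathcal B_{n+1})$. Let $\varphi_k:\Gamma^*\to A^*$ be morphisms with $\varphi_k(\gamma)\approx_{\mathcal C}\varphi_k(\gamma')$ for all $\gamma,\gamma'\in\Gamma$. If $x_k\approx_{\mathcal B_1}y_k$, then $\varphi_k(x_k)\approx_{\mathcal C'}\varphi_k(y_k)$.*

*Proof.* Let $P=L_0a_1L_1\cdots a_mL_m$ with $L_i\in\mathcal C$, and let $\mu$ be the product of the syntactic morphisms of the $L_i$. Choose $h$ with $s^h=s^{h+1}$ for all $s$ in the image of $\mu$. For large $k$ the morphism $\mu\varphi_k$ has the same value on all letters, so $\mu\varphi_k(x)$ depends only on $\min(|x|,h)$.

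Suppose that $\varphi_k(x)\in P$. Write $x=z_0\gamma_1z_1\cdots\gamma_lz_l$ with $l\le m$, where the $\gamma_i$ are the letters whose images contain the marked occurrences of $a_1,\dots,a_m$. Replacing $z_i$ by a word with the same value of $\min(|\cdot|,h)$ keeps the image in $P$. Hence $\varphi_k^{-1}(P)$ is a union of languages $K_0\gamma_1K_1\cdots\gamma_lK_l$ with $l\le m$ and $K_i\in\{\Gamma^0,\dots,\Gamma^{h-1},\Gamma^h\Gamma^*\}$. These form a finite subfamily of $\mathcal B_1$ that is independent of $k$. For large $k$ none of them distinguishes $x_k$ from $y_k$. ∎

**Lemma 1.4.** *Let $u_k,v_k\in G^+$ with $u_k\approx_{\mathcal V_n}v_k$. Let $\theta:G^*\to A^*$ be a morphism and $p\in A^+$. Define morphisms $\psi_k$ by $\psi_k(g)=p^k\theta(g)p^k$ for $g\in G$. Then $\psi_k(u_k)\approx_{\mathcal B_n}\psi_k(v_k)$.*

*Proof.* Take $\mu$ and $S$ as in Theorem 1.1. For large $k$, the element $\mu(p^k)$ is a fixed idempotent $e$. Then $\mu\psi_k$ agrees on $G^+$ with the morphism $G^*\to eSe$ given by $g\mapsto e\mu(\theta(g))e$. By Theorem 1.1, this morphism eventually identifies $u_k$ and $v_k$. ∎

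### 1.3. The Domino Problem

A *domino system* $\mathcal D=(D,H,V)$ consists of a finite set $D$ of tiles and relations $H,V\subseteq D^2$. A *row* is a word over $D$ whose adjacent letters are related by $H$. A row $\rho'$ *fits on* a row $\rho$ of the same length if $(\rho_i,\rho_i')\in V$ for all $i$. An *$N$-square* is a sequence of $N$ rows of length $N$, each fitting on the previous one. A *tiling* is a map $\mathbb Z^2\to D$ that respects $H$ horizontally and $V$ vertically. By compactness, a system without a tiling has no $N$-square for some $N\ge1$.

**Theorem 1.5** ([Ber66])**.** *The set of domino systems without a tiling is $\Sigma^0_1$-complete.*

## 2. An Efficient Algorithm for MTSL

We begin with the decidable case. Let $\mathcal A$ be a dfa with $|\mathcal A|$ states that accepts $L\subseteq A^*$. In this section the endmarkers count as letters of every tier.

Let $F_T$ be the set of factors of the words $\pi_T(\widehat v)$ with $v\in L$. Call $w$ *$h$-consistent* if, for each tier $T$, all factors of $\pi_T(\widehat w)$ of length at most $h$ belong to $F_T$. A definition of $L$ cannot forbid a member of $F_T$ on tier $T$, and it may forbid any other word. Therefore

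$$L\text{ has an MTSL definition of window size at most }h\iff\text{every }h\text{-consistent word is in }L.\tag{2.1}$$

We certify consistency by covering each projection with overlapping members of $F_T$. Take the automaton for ${\vdash}L{\dashv}$ with $|\mathcal A|+2$ states, and keep the states that lie on accepting paths. Let $\mathcal N_T$ have these states, with a transition $(q,x,q')$ whenever some word whose $T$-projection is the letter $x$ leads from $q$ to $q'$. The labels of the paths of $\mathcal N_T$ are exactly the words in $F_T$.

We define a nondeterministic automaton $\mathcal P$. A state consists of a state of the automaton for ${\vdash}(A^*\setminus L){\dashv}$ and, for each tier $T$, a pair $(q_T,q_T')$ of states of $\mathcal N_T$. The first automaton alone determines the initial and final states. There are two kinds of transitions.

- On a letter $x$, the first automaton reads $x$. For each tier $T$ containing $x$, both $q_T$ and $q'_T$ take an $x$-transition. The other pairs are unchanged.
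- A *$T$-cut* reads no letter and replaces $(q_T,q_T')$ by $(q_T',q)$ for an arbitrary state $q$ of $\mathcal N_T$.

A *$T$-gap* is the part of a path between two consecutive $T$-cuts. Its *weight* is the number of letters of $T$ that it reads. A path is *$h$-sparse* if the gaps of all tiers have weight at least $h$.

**Lemma 2.1.** *Let $h\ge1$. If $\widehat w$ labels an $h$-sparse accepting path, then $w\notin L$ and $w$ is $h$-consistent. If $w\notin L$ is $2h$-consistent, then $\widehat w$ labels such a path.*

*Proof.* The $T$-cuts split $\pi_T(\widehat w)$ into pieces $z_0,\dots,z_m\in F_T$. The run of the second component on $z_{i-1}$ continues as the run of the first component on $z_i$, so $z_{i-1}z_i\in F_T$. The inner pieces have length at least $h$. Hence a factor of length at most $h$ lies within one piece or two adjacent pieces.

Conversely, split each projection into pieces of length $h$, the last one possibly shorter. Choose a path of $\mathcal N_T$ for each $z_{i-1}z_i$ and distribute it over the two components as above. For the first component on $z_0$ and the second on $z_m$, choose any paths with these labels. ∎

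Put $r=2^{|A|}$, $\Lambda=(|\mathcal A|+2)^{2r+1}$, and $h_0=4^r\Lambda$. The automaton $\mathcal P$ has at most $\Lambda$ states.

**Lemma 2.2.** *If $\mathcal P$ has an $h_0$-sparse accepting path, then it has an $h$-sparse accepting path for every $h$.*

*Proof.* Consider an accepting path whose $U$-gaps have weight at least $h_U$, for each tier $U$. Fix a tier $T$ with $h_T\ge2^r\Lambda$. We show how to raise the bound for $T$ to $2^rh$ while at most halving the other bounds.

A point between two transitions is *early for $U$* if some $U$-cut precedes it and fewer than $h_U/2$ letters of $U$ have been read since the last such cut. Label each point with its state and the set of tiers for which it is early. There are at most $2^r\Lambda$ labels. So each $T$-gap contains a loop that reads a letter of $T$ and whose ends have the same label. Choose one such loop in each $T$-gap and replace it by $2^rh$ copies. Now all $T$-gaps have weight at least $2^rh$.

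Let $U\ne T$. A $U$-gap of the new path may be an old gap, possibly with loops inserted, and then its weight is at least $h_U$. Otherwise it runs from the last $U$-cut in one copy of a loop to the first $U$-cut in the next copy. If the ends of this loop are not early for $U$, the part after its last $U$-cut has weight at least $h_U/2$. If they are early, the part before its first $U$-cut has weight greater than $h_U/2$, since it completes an old gap. In both cases the new gap has weight at least $h_U/2$.

Apply this step once to each of the $r$ tiers. When a tier is treated, its bound is still at least $h_0/2^r=2^r\Lambda$. Afterwards it is halved fewer than $r$ times. ∎

**Theorem 2.3.** *Membership in MTSL is decidable, and it is in NL for every fixed alphabet. If $L\in\mathrm{MTSL}$, then window size $2h_0$ suffices.*

*Proof.* If $\mathcal P$ has an $h_0$-sparse accepting path, then $L\notin\mathrm{MTSL}$ by the two lemmas and (2.1). If it has none, then every $2h_0$-consistent word is in $L$, and (2.1) gives a definition of window size at most $2h_0$.

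To test for such a path, we guess it transition by transition. We store the current state and one counter per tier. The counter of $T$ starts at $h_0$ and counts letters of $T$, saturating at $h_0$. A $T$-cut requires the value $h_0$ and resets the counter to $0$. States and transitions of $\mathcal N_T$ are verified by guessing paths in $\mathcal A$. For fixed $A$ the number $h_0$ is polynomial in $|\mathcal A|$, so logarithmic space suffices. The claim follows from $\mathrm{NL}=\mathrm{coNL}$ [Imm88, Sze88]. ∎

## 3. Undecidability of the Classes between M(LT) and M($\mathcal B_1$)

We now allow Boolean combinations. The words of our reduction list pairs of rows and carry one global bit, their colour. The colour can be detected only at a row on which no other listed row fits.

### 3.1. Blocks and Colours

Let $X=\{a,b\}$, $Y=\{c,d\}$, $Z=\{1,2\}$, and $A=X\cup Y\cup Z$. The letters of $Z$ are called *clock letters*, and we also use them as numbers. Let $w\mapsto\overline w$ be the morphism that exchanges $a$ with $c$ and $b$ with $d$, and fixes $Z$. For $i,j\ge1$ put $[i,j]=acb^id^j$. Then
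$$\pi_X([i,j])=ab^i,\qquad \pi_X\big(\overline{[i,j]}\big)=ab^j .$$

Fix a domino system $\mathcal D$ whose tiles are integers greater than $7$. A *straight block* is a word
$$z\;\underbrace{[z,z]^{h}}_{\text{tag}}\;\underbrace{(cd^{\,p})^{l}}_{\text{pad}}\;z'\;\underbrace{[\rho'_1,\rho_1]\cdots[\rho'_m,\rho_m]}_{\text{data}}\;[6,7],\tag{3.1}$$
where $z,z',p\in\{1,2\}$, $h,l,m\ge1$, and the *upper row* $\rho'$ fits on the *lower row* $\rho$. If $\beta$ is a straight block, then $\overline\beta$ is a *mirrored block* with the same upper and lower rows. A block has *colour* $0$ if $z=z'$, and colour $1$ otherwise. With $B$ denoting the set of all blocks, let
$$F_0=([3,3]^+Z)^*[3,3]^+\cdot[4,4]^+(B\,[4,4]^+)^*\cdot[5,5]^+(Z\,[5,5]^+)^* .$$
Let $F$ consist of the words $w\in F_0$ such that $\pi_Z(w)$ has no factor $zz'z$ with $z,z'\in Z$. In a word of $F$, both clock letters change from one block to the next. Hence all its blocks have the same colour. We define
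$$L_{\mathcal D}=\{w\in F\mid w\text{ contains a block of colour }0\}.$$
This language is regular, and a dfa for it is computable from $\mathcal D$.

**Lemma 3.1.** *The language $F_0$ is strictly local. Hence $F\in\mathrm{MTSL}$.*

*Proof.* Words of $F_0$ are products of finitely many different *tokens*: clock letters, words $ab^p$ and $cd^p$, and words $[i,j]$ and $\overline{[i,j]}$. The tokens are recovered by cutting on both sides of each clock letter, and wherever a letter of $\{b,d\}$ is followed by a letter of $\{a,c\}$.

A token other than a clock letter determines its own role in the expressions for $F_0$ and (3.1). If it belongs to a block, it also determines the orientation of the block. The role of a clock letter is determined by the preceding token. The relation $V$ restricts single data tokens, and $H$ restricts adjacent ones. Thus the last two tokens determine which tokens may follow and whether the word may end.

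So every word outside $F_0$ has a piece that is not a token, or at most three consecutive tokens or endmarkers that are not allowed. Tokens have bounded length, and therefore either defect is witnessed by a factor of bounded length. ∎

### 3.2. Systems without a Tiling

**Lemma 3.2.** *If $\mathcal D$ has no tiling, then $L_{\mathcal D}\in\mathrm M(\mathrm{LT})$.*

*Proof.* Choose $N$ such that there is no $N$-square. Let $k$ exceed both the window size of $F$ and the length of every product of $N+3$ tokens. Call two words equivalent if, on each of the tiers $A$, $X\cup Z$, $Y\cup Z$, and $Z$, their projections with endmarkers have the same short factors. There are finitely many equivalence classes, and each is in $\mathrm M(\mathrm{LT})$. We show that $L_{\mathcal D}$ is a union of classes.

Assume that $w\in L_{\mathcal D}$ and $w'\notin L_{\mathcal D}$ are equivalent. Then $w'\in F$. All blocks of $w$ have colour $0$, and all blocks of $w'$ have colour $1$.

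*Claim.* If $\rho'$ is the upper row of a block of $w$, then $|\rho'|\ge N$, and $w$ has a block whose lower row begins with the first $N$ tiles of $\rho'$.

Let the given block be straight, with both clock letters equal to $z$. Let $i_1,\dots,i_l$ be the first $l=\min(N,|\rho'|+1)$ numbers of the sequence $\rho',6$. The pad vanishes on the tier $X\cup Z$. Hence $\pi_{X\cup Z}(w)$ has the factor
$$ab^{z}\;z\;ab^{i_1}\cdots ab^{i_l}\;a ,$$
and so does $\pi_{X\cup Z}(w')$. Since $i_1>7$, the displayed clock letter is the second clock letter of a block $\beta$ of $w'$.

If $\beta$ were straight, then $ab^z$ would come from its tag, and $\beta$ would have colour $0$. So $\beta$ is mirrored. The exponents that follow its second clock letter on this tier are its lower row and then $7$. No $i_j$ equals $7$, so $i_1\cdots i_l$ is a prefix of the lower row. In particular no $i_j$ equals $6$, which gives $l=N\le|\rho'|$.

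The second clock letter of $\beta$, its first $N$ data tokens, and the next letter form a short factor of $w'$, and hence of $w$. In $w$ this factor again starts at the second clock letter of a mirrored block. This block has the required lower row. If the given block is mirrored, the same argument applies on the tier $Y\cup Z$. The claim is proved.

The word $w$ has at least one block. Iterating the claim produces an $N$-square, a contradiction. ∎

### 3.3. Systems with a Tiling

**Lemma 3.3.** *If $\mathcal D$ has a tiling, then $L_{\mathcal D}\notin\mathrm M(\mathcal B_1)$.*

*Proof.* Fix a tiling. Let $P_k$ be the finite set of pairs $(\rho,\rho')$ of rows of length $k$ that occur in it with $\rho'$ directly above $\rho$. For every $(\rho,\rho')\in P_k$ there is a row $\rho''$ with $(\rho',\rho'')\in P_k$.

A *$k$-block* is a straight or mirrored block with $h=l=k$ and $(\rho,\rho')\in P_k$. It is determined by its clock letters $z,z'$ and its *shape* $\sigma$, which consists of the orientation, the number $p$, and the pair of rows. We denote it by $\beta_\sigma(z,z')$. Put $g_i=[i,i]^k$ and $R_i=1g_i1g_i2g_i2g_i$. With products over all shapes, let
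$$U_0=\prod_\sigma\beta_\sigma(1,1)\,g_4\,\beta_\sigma(2,2)\,g_4,\qquad U_1=\prod_\sigma\beta_\sigma(1,2)\,g_4\,\beta_\sigma(2,1)\,g_4 .$$
Thus $U_t$ lists all $k$-blocks of colour $t$. Define
$$\begin{aligned}
w_k&=(g_3R_3^k)\cdot(g_4U_0^{2k})\cdot(g_5R_5^{k+1}),\\
w_k'&=(g_3R_3^k\,1g_3)\cdot(g_4U_1^{2k})\cdot(g_5\,1g_5\,2g_5\,2g_5\,R_5^{k}).
\end{aligned}$$
Since $1(1221)^j=(1122)^j1$, both words project to the same power of $1122$ on the tier $Z$. Hence $w_k\in L_{\mathcal D}$ and $w_k'\in F\setminus L_{\mathcal D}$. It remains to show $\pi_T(w_k)\approx_{\mathcal B_1}\pi_T(w_k')$ for every $T$.

For $T\subseteq Z$ the projections are equal, so let $T$ meet $X\cup Y$. Then the words $g_i$, the tags, and the data all have projections of length at least $k$. We compare the three bracketed parts separately. Corresponding parts begin and end with the same $g_i$.

In the projections of the first and third parts, every short factor is a factor of $\pi_T(g_i1g_i)$ or $\pi_T(g_i2g_i)$. It therefore occurs in each copy of $\pi_T(R_i)$, and Lemma 1.2 applies.

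In the projection of $g_4U_t^{2k}$, every short factor lies in $\pi_T(g_4\beta g_4)$ for a $k$-block $\beta$ of colour $t$. Each of the $k$ copies of $U_t^2$ contains all these words $g_4\beta g_4$. So Lemma 1.2 applies once we prove the following.

*Claim.* For a $k$-block $\beta$, each short factor $f$ of $\pi_T(g_4\beta g_4)$ occurs in $\pi_T(g_4\beta'g_4)$ for a $k$-block $\beta'$ of the other colour.

Let $\beta$ be straight, as in (3.1). For mirrored blocks the roles of $X$ and $Y$ are exchanged.

Suppose first that $T$ meets $Y$. Then the pad has a projection of length at least $k$. So $f$ lies in the projection of the part up to and including the pad, or in the projection of the part from the pad onwards. In the first case we change $z'$. In the second case we change $z$ together with the tag.

Suppose now that $T\subseteq X\cup Z$. If $f$ lies in the projection of $g_4z[z,z]^k$, or in that of the data followed by $[6,7]g_4$, we change $z'$. Otherwise $f$ is a factor of
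$$\pi_T\big((ab^z)^k\;z'\;ab^{\rho'_1}\cdots ab^{\rho'_k}\big).\tag{3.2}$$
Choose $\rho''$ with $(\rho',\rho'')\in P_k$. Let $\beta'$ be the mirrored $k$-block with pad $(ab^z)^k$, second clock letter $z'$, lower row $\rho'$, and upper row $\rho''$. Choose its first clock letter so that its colour differs from that of $\beta$. Its pad, second clock letter, and data project exactly to (3.2). This proves the claim and the lemma. ∎

Lemmas 3.2 and 3.3 and Theorem 1.5 give the main result of this section.

**Theorem 3.4.** *Let $\mathcal C$ be any class with $\mathrm M(\mathrm{LT})\subseteq\mathcal C\subseteq\mathrm M(\mathcal B_1)$. Membership in $\mathcal C$ is $\Sigma_1^0$-hard over a six-letter alphabet.*

## 4. Undecidability of the Classes M($\mathcal B_n$)

Fix $n\ge2$. Long pads no longer hide anything, because a $\Sigma_2$-formula can skip them. We first reduce the domino problem to a question about words with five tracks, of which only certain combinations may be inspected together. We then encode the tracks so that the tiers enforce this restriction at level $n$.

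### 4.1. Tracks and Views

Fix a domino system $\mathcal D$. We use a *phase track* $s$ over $\{\mathsf{in},0,1,\mathsf{out}\}$, *row tracks* $r_0,r_1$ over $D\cup\{\circ,\star\}$, and *clock tracks* $c_0,c_1$ over $\{0,1\}$. Let $\Gamma$ be the product of these five alphabets. Its letters are called *columns*. The four *views* are
$$\{s,r_0,r_1\},\qquad\{r_0,c_0\},\qquad\{r_1,c_1\},\qquad\{c_0,c_1\}.$$
For a view $C$ and $x\in\Gamma^*$, let $x|C$ be the restriction of $x$ to the tracks in $C$. Two tracks are *compatible* if some view contains both. Observe that every set of pairwise compatible tracks is contained in a view.

A word over $\Gamma$ is *well-formed* if it satisfies the following conditions.

1. The phase track is in $\mathsf{in}^+\{0,1\}^+\mathsf{out}^+$. A column has $\star$ on both row tracks or on neither, and in the first case it is a *tick*. Adjacent columns with phases in $\{0,1\}$ have different phases exactly if the second is a tick.
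2. Some column contains a tile. Every maximal run of columns containing tiles is a *segment*: it has a constant phase $i\in\{0,1\}$, track $r_i$ carries an *upper row* $\rho'$, and track $r_{1-i}$ carries $\rho\,\circ$ for a possibly empty *lower row* $\rho$. Moreover, $\rho'$ without its last tile fits on $\rho$.
3. Adjacent columns differ on $c_0$ exactly if the second has $\star$ on $r_0$.
4. The tracks $c_0$ and $c_1$ are equal.

Each condition concerns a single view and is locally testable with window size two. In a well-formed word, $(s+c_0)\bmod2$ is the same in all columns of phase $0$ or $1$. We call this value the *colour*. Let $K\subseteq\Gamma^*$ be the set of well-formed words of colour $0$. As a language over $\Gamma$, it is locally testable.

**Lemma 4.1.** *If $\mathcal D$ has no tiling, then $K$ is a Boolean combination of conditions "$f$ is a factor of $\widehat{x|C}$", where $C$ ranges over the views.*

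*Proof.* Suppose that there is no $N$-square. It suffices to show that well-formed words $x,y$ of different colours cannot have the same factors of length at most $N+2$ in all views. Assume that they do.

Consider a maximal run of tiles on $r_i$ with clock value $e$ in a word of colour $t$. It is an upper row if $e+t\equiv i\pmod2$, and a lower row otherwise. So a factor of the view $\{r_i,c_i\}$ that shows part of an upper row in one of $x,y$ shows part of a lower row in the other.

Take a longest upper row occurring in $x$ or $y$, and suppose that its length is at most $N$. Together with its two neighbouring columns it occurs in the corresponding view of the other word. There it is a complete lower row, and the upper row of that segment is longer. This contradicts maximality. Hence some upper row has a factor of length $N$.

Every factor of length $N$ of an upper row occurs in a lower row of the other word. Therefore a factor of length $N$ of an upper row of that word fits on it. Iteration yields an $N$-square, a contradiction. ∎

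**Lemma 4.2.** *If $\mathcal D$ has a tiling, then there are $x_k\in K$ and $y_k\notin K$ with $x_k|C\approx_{\mathcal B_1}y_k|C$ for every view $C$.*

*Proof.* Fix a tiling. We first describe the row tracks. Let $o$ consist of $k$ columns with $\circ$ on both row tracks, and let $\star$ denote a tick. Consider all pairs $(\rho,\rho')$ with $|\rho|=k$ and $|\rho'|=k+1$ that occur in the tiling with $\rho'$ directly above $\rho$ and with aligned left ends. Let $S_i$ list the segments for these pairs, with upper row on $r_i$, each followed by $o$. Put
$$E=o\star o,\qquad Q=o\,S_0\star o\,S_1\star o .$$
The row tracks of $x_k$ and $y_k$ are $E^{2k}Q^kE^{2k}$ and $E^{2k+1}Q^kE^{2k+1}$, respectively. The phase is $\mathsf{in}$ before $Q^k$ and $\mathsf{out}$ after it, and it is $0$ in the first column of $Q^k$. The clocks start with $0$. The remaining entries are determined by well-formedness. Then $x_k$ has colour $0$ and $y_k$ has colour $1$.

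In the view $\{s,r_0,r_1\}$ the words differ only in the exponents $2k$ and $2k+1$. So they are indistinguishable.

In a view $\{r_i,c_i\}$ the outer factors $E^{2k}$ are identical in both words, because each word has an even number of ticks. We compare the remaining parts $Q^k$ and $EQ^kE$. Both begin and end with $o$ under clock value $0$. Each of their short factors is a factor of $o\star o$ with one of the two clock patterns, or of some $o\rho o$ with constant clock. Here $\rho$ is a row of the tiling of length $k$ or $k+1$.

Each copy of $Q$, in either word, contains $o\star o$ with both clock patterns. For each clock value it also contains $o\rho o$, either for all rows of length $k$ of the tiling or for all those of length $k+1$. These two families have the same short factors, since rows of the tiling extend in both directions. Thus each copy of $Q$ contains all the short factors in question, and Lemma 1.2 applies.

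Finally, the view $\{c_0,c_1\}$ of both words is obtained from the view $\{r_0,c_0\}$ by the same letter-to-letter morphism. ∎

### 4.2. Hidden Bits

Next we encode a bit so that level $n$ can read it with the successor relation, but not without it. Let $\Delta_1=\{0,1,\square_1,\dots,\square_{n-1}\}$ be the set of *digits*. Put $\Delta_{j+1}=\Delta_j\setminus\{\square_j\}$, so that $\Delta_n=\{0,1\}$. Let $G=\Delta_1\cup\{\#_1,\dots,\#_n\}$.

For a position $x$ in a word over $G$ we define values $\mathrm{val}_j(x)\in\Delta_j$.

- $\mathrm{val}_1(x)$ is the first digit to the right of $x$.
- $\mathrm{val}_{j+1}(x)=\mathrm{val}_j(y)$, where $y>x$ is the first position with label $\#_j$ and $\mathrm{val}_j(y)\ne\square_j$.

If the required position does not exist, the value is $0$.

We define morphisms $g_{j,k}:\Delta_j^*\to G^*$ for $1\le j\le n$. With products taken in a fixed order, let
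$$g_{1,k}(\delta)=\#_1\,\delta\,\Big(\prod_{\eta\in\Delta_1}\eta\Big)^k,\qquad
g_{j+1,k}(\delta)=\#_{j+1}\;g_{j,k}\Big(\square_j^k\,\delta\,\Big(\square_j^k\prod_{\eta\in\Delta_{j+1}}\eta\,\square_j^k\Big)^k\Big).$$

**Lemma 4.3.** *Let $\delta,\delta'\in\Delta_j$.*

1. *If $g_{j,k}(\delta)$ occurs in a word starting at position $x$, then $\mathrm{val}_j(x)=\delta$.*
2. *The words $g_{j,k}(\delta)$ and $g_{j,k}(\delta')$ become equal when all digits are erased.*
3. *$g_{j,k}(\delta)\approx_{\mathcal V_j}g_{j,k}(\delta')$.*

*Proof.* We use induction on $j$. For $j=1$ the first two statements are clear. The third holds because the two words have the same scattered subwords of length at most $k$.

In $g_{j+1,k}(\delta)$, the positions labelled $\#_j$ are the first positions of the images of letters under $g_{j,k}$. By induction their values spell the argument of $g_{j,k}$, whose first letter other than $\square_j$ is $\delta$. This gives (1). The arguments for $\delta$ and $\delta'$ have equal length, which gives (2). They also satisfy the hypothesis of Lemma 1.2, so (3) follows from Lemma 1.3. ∎

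### 4.3. The Reduction

Take a disjoint copy $G^t$ of $G$ for each track $t$. Let $A_n$ consist of these copies and one further letter $\diamond$, so that $|A_n|=10n+6$. Choose $m$ and surjections from $\{0,1\}^m$ onto the five track alphabets. The values of positions of $w\in A_n^*$ with labels in $G^t$ are computed in $\pi_{G^t}(w)$.

Every position $x$ labelled $\diamond$ determines a column. Its entry on track $t$ is the image of $\mathrm{val}_n(y_1)\cdots\mathrm{val}_n(y_m)$, where $y_1<\dots<y_m$ are the first $m$ positions after $x$ with label $\#_n^t$. If there are fewer such positions, we use $0^m$. Let $\mathrm{dec}(w)\in\Gamma^*$ be the sequence of these columns.

For a view $C$ let $T_C=\{\diamond\}\cup\bigcup_{t\in C}G^t$. Let $W$ be the set of words $w$ such that, for all views $C$ and all $t\in C$, each $\#_1^t$ in $\pi_{T_C}(w)$ is immediately followed by a digit of $G^t$. Then $W\in\mathrm{MTSL}$. We define
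$$L_{\mathcal D,n}=\{w\in W\mid \mathrm{dec}(w)\in K\}.$$
All these definitions are first-order, so a dfa for $L_{\mathcal D,n}$ is computable from $\mathcal D$.

**Lemma 4.4.** *If $\mathcal D$ has no tiling, then $L_{\mathcal D,n}\in\mathrm M(\mathcal B_n)$.*

*Proof.* Fix a view $C$. We construct formulas that are correct on the words $\pi_{T_C}(w)$ with $w\in W$. Let $t\in C$; we omit the superscript $t$. We claim that "$\mathrm{val}_j(x)=\delta$" is expressible both in $\Sigma_j$ and in $\Pi_j$, for positions $x$ labelled $\#_j$.

For $j=1$ it says that the successor of $x$ carries $\delta$, by the definition of $W$. For $j+1$ it is expressed by
$$\exists y>x\;\Big(\#_j(y)\wedge\mathrm{val}_j(y)=\delta\wedge\forall z\,\big(x<z<y\wedge\#_j(z)\to\mathrm{val}_j(z)=\square_j\big)\Big).$$
If $\delta=0$, we add the disjunct $\forall z>x\,(\#_j(z)\to\mathrm{val}_j(z)=\square_j)$. Inserting the $\Pi_j$-formulas for $\mathrm{val}_j$ gives a $\Sigma_{j+1}$-formula. Excluding all other values gives a $\Pi_{j+1}$-formula. This proves the claim.

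The statement that $y_1,\dots,y_m$ are the next $m$ positions labelled $\#_n$ is $\Pi_1$, and so is the statement that fewer than $m$ exist. Since $n\ge2$, the entries on $C$ of the column at a $\diamond$-position are $\Sigma_n$-definable. Being the first or the last $\diamond$-position, being consecutive $\diamond$-positions, and the absence of $\diamond$ are also $\Pi_1$-properties. Hence each condition "$f$ is a factor of $\mathrm{dec}(w)|C$ with endmarkers" is expressed by a $\Sigma_n$-sentence about $\pi_{T_C}(w)$.

By Lemma 4.1, $L_{\mathcal D,n}$ is the intersection of $W$ with a Boolean combination of such conditions. ∎

**Lemma 4.5.** *If $\mathcal D$ has a tiling, then $L_{\mathcal D,n}\notin\mathrm M(\mathcal B_n)$.*

*Proof.* For a track $t$, let $p_t$ be a word listing the digits of all tracks that are incompatible with $t$. For a bit $\delta$, obtain $h_k^t(\delta)$ by writing $g_{n,k}(\delta)$ over $G^t$ and replacing each letter $g$ by $p_t^k\,g\,p_t^k$. Extend $h_k^t$ to a morphism on $\{0,1\}^*$. Fix a code in $\{0,1\}^m$ for each letter of each track, and define morphisms $\varphi_k:\Gamma^*\to A_n^*$ by
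$$\varphi_k(\gamma)=\diamond\prod_t h_k^t(\text{code of the }t\text{-entry of }\gamma).$$

The word $p_t$ contains only digits, and none from $G^t$. So $\mathrm{dec}(\varphi_k(x))=x$ by Lemma 4.3(1). If $t\in C$, then $p_t$ vanishes on the tier $T_C$, and thus $\varphi_k(x)\in W$. For the words of Lemma 4.2 we obtain $\varphi_k(x_k)\in L_{\mathcal D,n}$ and $\varphi_k(y_k)\notin L_{\mathcal D,n}$.

Let $T\subseteq A_n$ be any tier. Call a track $t$ *exposed* if $T$ contains a digit of $G^t$ and no letter of $p_t$. Exposed tracks are pairwise compatible, so they all belong to one view $C$.

If $t$ is not exposed, then
$$\pi_T(h_k^t(0))\approx_{\mathcal B_n}\pi_T(h_k^t(1)).\tag{4.1}$$
Indeed, if $\pi_T(p_t)\ne\varepsilon$, this follows from Lemmas 4.3(3) and 1.4. Otherwise $T$ contains no digit of $G^t$, and the two words are equal by Lemma 4.3(2).

If $t$ is exposed, the two words in (4.1) are images of $g_{n,k}(0)$ and $g_{n,k}(1)$ under a fixed morphism. They are therefore related by $\approx_{\mathcal V_n}$. Since $\mathcal B_{n-1}$ is contained in both $\mathcal V_n$ and $\mathcal B_n$, every track $t$ satisfies
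$$\pi_T(h_k^t(0))\approx_{\mathcal B_{n-1}}\pi_T(h_k^t(1)).\tag{4.2}$$

Define $\varphi_k'$ on columns restricted to $C$ in the same way as $\pi_T\varphi_k$, using the code $0^m$ on all tracks outside $C$. By (4.2), the images of any two letters under $\varphi_k'$ are related by $\approx_{\mathcal B_{n-1}}$. Therefore
$$\pi_T\varphi_k(x_k)\;\approx_{\mathcal B_n}\;\varphi_k'(x_k|C)\;\approx_{\mathcal B_n}\;\varphi_k'(y_k|C)\;\approx_{\mathcal B_n}\;\pi_T\varphi_k(y_k).$$
The outer steps use (4.1), and the middle step uses Lemmas 4.2 and 1.3. ∎

Lemmas 4.4 and 4.5 and Theorem 1.5 now give the following.

**Theorem 4.6.** *For every $n\ge2$, membership in $\mathrm M(\mathcal B_n)$ is $\Sigma_1^0$-hard over an alphabet of $10n+6$ letters.*

## 5. Exact Complexity and Varieties

We now match the bounds of the previous sections.

**Theorem 5.1.** *Membership in MTSL is NL-complete under logspace many-one reductions for every fixed alphabet with at least two letters.*

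*Proof.* The upper bound is Theorem 2.3. By [GSS08, Proposition 5.1], membership is NL-hard for every class of regular quasi-aperiodic languages over such an alphabet that contains $\emptyset$. The languages in MTSL are star-free, hence quasi-aperiodic, and $\emptyset$ is among them. ∎

**Theorem 5.2.** *Membership in $\mathrm M(\mathrm{LT})$, $\mathrm M(\mathrm{LTT})$, and $\mathrm M(\mathcal B_1)$ is $\Sigma_1^0$-complete over every alphabet with at least six letters. For $n\ge2$ the same holds for $\mathrm M(\mathcal B_n)$ over every alphabet with at least $10n+6$ letters.*

*Proof.* For the upper bound, enumerate all definitions of languages in the class and compare each with the input. Hardness follows from Theorems 3.4 and 4.6. The reductions remain correct over larger alphabets, since excluding the additional letters is a strictly local condition and the witnesses of non-membership are unaffected. ∎

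The polynomial window size of Theorem 2.3 has no analogue for Boolean combinations.

**Corollary 5.3.** *No computable function of the size of a dfa bounds the window size needed for languages in $\mathrm M(\mathrm{LT})$ over six letters.*

*Proof.* For each window size there are only finitely many languages, and they can be listed effectively. A computable bound would therefore decide membership. ∎

Recall that a *variety of languages* is a class of regular languages closed under Boolean operations, quotients, and inverse morphisms between free monoids.

**Corollary 5.4.** *Let $\mathcal C$ be LT, LTT, or $\mathcal B_n$ with $n\ge1$. The least variety containing $\mathcal C$ is $\mathrm M(\mathcal C)$. It is undecidable whether a finite monoid belongs to the pseudovariety generated by the syntactic monoids of the languages in $\mathcal C$.*

*Proof.* The first statement is the familiar link between tiers and varieties (cf. [Alm95, Lam26]); we include the argument. Every variety containing $\mathcal C$ contains $\mathrm M(\mathcal C)$. Conversely, $\mathcal C$ is closed under quotients and inverse non-erasing morphisms. We have $u^{-1}\pi_T^{-1}(K)=\pi_T^{-1}(\pi_T(u)^{-1}K)$, and similarly on the right. For any morphism $\varphi$, the composition $\pi_T\varphi$ is a projection followed by a non-erasing morphism. Hence $\mathrm M(\mathcal C)$ is a variety.

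By Eilenberg's correspondence [Eil76], a regular language is in $\mathrm M(\mathcal C)$ exactly if its syntactic monoid is in the stated pseudovariety. This monoid is computable, so Theorem 5.2 applies. ∎

## 6. Conclusions

Conjunctions of forbidden factors on several tiers admit an efficient membership test. Once arbitrary Boolean combinations are allowed, there is no test at all, neither for the local classes nor for any level $\mathrm M(\mathcal B_n)$ with $n\ge1$. In particular, none of these Boolean classes is characterized by finitely many identities between $\omega$-terms, since such identities can be checked in a finite monoid.

We have not determined the smallest alphabet for which undecidability holds. Over two letters, the proper tiers only count letters up to a threshold, so $\mathrm M(\mathrm{LTT})=\mathrm{LTT}$ and $\mathrm M(\mathcal B_1)=\mathcal B_1$ are decidable there. The cases of three to five letters remain open. We also leave open the exact complexity of MTSL membership when the alphabet is part of the input.
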